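\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\op{{\rm op}}
\def\pf{\vspace{3mm}\noindent{\bf Proof.} }

\begin{document}
\title{Random Matrix Ensembles for the Totally Asymmetric Exclusion
Process between Arbitrary Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johansson identified a current distribution of the totally asymmetric
simple exclusion process (TASEP) with the law of the largest eigenvalue of
a Wishart matrix. Nagao and Sasamoto extended his integral to arbitrary
initial conditions, with an integrand which may change sign. We give two
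positive matrix representations of the joint distribution of all the
particles, for every initial condition, on the line and on a ring. The
first is an explicit integral over matrices with a prescribed pattern of
zeros. The second states that the passage time between two configurations
is distributed as the squared norm of a Gaussian matrix, for a norm which
extends the operator norm to partially specified matrices. For the position
of one particle on the line, this norm is the distance to a space of block
triangular matrices.
\end{abstract}

[Keywords: exclusion process, random matrices, matrix completion]

\bigskip

The totally asymmetric simple exclusion process (TASEP) is the basic
solvable model of the Kardar-Parisi-Zhang (KPZ) class. Its Green function
is a determinant \cite{Sch}, and its scaling limit is now known for general
initial conditions, on the line \cite{MQR} and on a ring \cite{BLL}.

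Its exact relation to random matrices is less complete. For the step
initial condition, Johansson \cite{Joh} proved that the time of a given
jump has the law of the largest eigenvalue of a complex Wishart matrix.
This was extended to rates depending on the particle and on the hole
\cite{BBP,BP,DW}. The alternating initial condition leads to a real Wishart
matrix \cite{BR,FW}, and there are further identities for matrix minors and
for special boundary data \cite{AMW,Rah}. For joint distributions the known
correspondence is only partial \cite{FF}.

Nagao and Sasamoto \cite{NS} treated an arbitrary initial condition. They
wrote the probability that the leftmost of $N$ particles makes $M$ jumps as
an $N$-fold integral which modifies that of Johansson. The integrand,
however, need not be a probability density. For two particles separated by
one hole, and $M\ge3$, it contains the factor $t_1+t_2-t_1t_2/(M-2)$.

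The purpose of this paper is to obtain true matrix ensembles for the whole
transition law. The initial and the final configuration are both arbitrary,
and the rates may depend on the particle and on the hole.
Theorem~\ref{integral} gives an explicit positive matrix integral,
Theorem~\ref{gauss} gives an identity in law with a Gaussian matrix, and
Theorem~\ref{ring} extends both to a ring. To our knowledge no such
representation was known in this generality. The proofs use neither the
Bethe ansatz nor the Robinson-Schensted-Knuth correspondence. We write the
probability as a limit of traces over spaces of polynomials, and evaluate
these traces with two families of coherent states.

Let $N$ particles, labelled from the right, start from $y_1>\cdots>y_N$,
and let ${\sf x}_i(t)$ be their positions at time $t$. The jump of the
particle $i$ to the site $j-i$ is called the cell $(i,j)$. It exchanges the
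particle $i$ with the hole $j$, and we give it the rate
\[
 \gamma_{ij}=a_i+b_j>0 .
\]
The usual TASEP has unit rates. Fix $x_1>\cdots>x_N$ with $x_i\ge y_i$ and
$x\ne y$. The jumps leading from $y$ to $x$ form the skew diagram
\begin{equation}\label{A}
 A=\{(i,j):\ y_i+i<j\le x_i+i\},\qquad d=|A| .
\end{equation}
We order the cells componentwise. If $c\le c'$ belong to $A$, so does the
whole rectangle with corners $c$ and $c'$.

Let $T$ be the time at which all the jumps in $A$ are completed, so that
\[
 \P[T\le t]=\P[{\sf x}_i(t)\ge x_i,\ 1\le i\le N].
\]
These probabilities determine the Green function by inclusion and
exclusion. The jump $(i,j)$ waits for $(i-1,j)$ and $(i,j-1)$. Hence we
have the standard last passage representation \cite{Joh}
\begin{equation}\label{lpp}
 T=G(w),\qquad G(w)=\max_{C\subset A\text{ a chain}}\ \sum_{c\in C}w_c,
\end{equation}
with independent exponential variables $w_c$ of rates $\gamma_c$.

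Consider complex matrices with rows $1,\dots,N$ and with columns in an
interval containing those of $A$. Let $\M_A\cong\C^d$ consist of the
matrices vanishing outside $A$. We write $\langle Z,X\rangle=\tr ZX^*$ and
$|X|^2=\langle X,X\rangle$, while $\|\cdot\|_\op$ is the operator norm.

For $k\ge0$, let $V_k$ be the space of polynomials $p$ on $\M_A$ such that
\begin{equation}\label{Vk}
 \deg_s p(Z+sD)\le k\quad\text{for all }Z\in\M_A
 \text{ and all }D\in\M_A\text{ of rank one}.
\end{equation}
This space is finite dimensional and contains the polynomials of total
degree at most $k$. It is invariant under translations, derivatives and
rescalings of rows and columns. Moreover $V_kV_l\subset V_{k+l}$, and every
minor of $Z$, including the empty minor $1$, belongs to $V_1$. For
$\epsilon>0$ we set
\[
 q_c=e^{-\epsilon\gamma_c},\qquad (Q_\epsilon p)(Z)=p\big((q_cZ_c)_{c\in A}\big).
\]
The link with TASEP is the following.

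\begin{proposition}\label{trace}
The space $V_k$ is spanned by the products of $k$ minors of $Z$, and
\begin{equation}\label{char}
 \Tr(Q_\epsilon|V_k)=\sum_{w\in\Z_{\ge0}^A,\ G(w)\le k}\ \prod_{c\in A}q_c^{w_c}.
\end{equation}
\end{proposition}

\noindent
This is a version for skew diagrams of the degeneration of the Grassmannian
to Stanley's chain polytope \cite{Sta}, due to Feigin, Fourier and
Littelmann \cite{FFL}. We give a direct proof.

\pf
Give the monomial $Z^w$ the weight $\sum_{(i,j)}ij\,w_{ij}$. The leading
monomial of a polynomial is the one of smallest weight, ties being broken
lexicographically. The leading monomial of a product is the product of the
leading monomials.

(a) We show that the leading monomial $Z^w$ of a nonzero $p\in V_k$
satisfies $G(w)\le k$. Otherwise there is an integer array $0\le v\le w$ of
total sum $k+1$ supported on a chain. This chain lies in a rectangle
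$R\subset A$. Take $D_{ij}=\xi_i\eta_j$ on $R$ and $D=0$ elsewhere. By
(\ref{Vk}),
\[
 \Big(\sum_{(i,j)\in R}\xi_i\eta_j\,\partial_{ij}\Big)^{k+1}p=0 ,
 \qquad \partial_{ij}=\partial/\partial Z_{ij}.
\]
Extracting one coefficient in $\xi$ and $\eta$, we get
\begin{equation}\label{perm}
 \sum_u \frac{\partial^u p}{u!}=0,
\end{equation}
where $u$ runs over the nonnegative integer arrays on $R$ with the same row
and column sums as $v$.

Suppose that such a $u$ is positive at $(i,j)$ and $(i',j')$, with $i<i'$
and $j>j'$. Moving these two units to $(i,j')$ and $(i',j)$ raises the
weight by $(i'-i)(j-j')$. An array supported on a chain is determined by
its row and column sums. Therefore every $u\neq v$ has smaller weight than
$v$, and $Z^{w-v+u}$ does not occur in $p$. Thus only $u=v$ contributes to
the coefficient of $Z^{w-v}$ in (\ref{perm}). Its contribution is nonzero,
which is a contradiction.

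(b) Conversely let $G(w)\le k$. Let $G_c$ be the largest sum of $w$ along a
chain ending at $c$, and put
\[
 S_s=\{c\in A:\ G_c-w_c<s\le G_c\},\qquad s=1,\dots,k .
\]
If $c<c'$ then $G_c\le G_{c'}-w_{c'}$, so each $S_s$ is an antichain. Each
$c$ belongs to exactly $w_c$ of these sets. Along an antichain the rows
increase while the columns decrease. By the rearrangement inequality,
$\prod_{c\in S_s}Z_c$ is the leading monomial of the minor with these rows
and columns. The product $p_w\in V_k$ of these $k$ minors therefore has the
leading monomial $Z^w$.

By (a) and (b), the $p_w$ with $G(w)\le k$ form a basis of $V_k$. Since
$\gamma_{ij}=a_i+b_j$, each $p_w$ is an eigenvector of $Q_\epsilon$, with
eigenvalue $\prod_c q_c^{w_c}$.
\qed

\medskip
After rescaling, (\ref{char}) is a Riemann sum over the polytope
$\{w\ge0:G(w)\le1\}$, whose volume we denote by $v_A$. In view of
(\ref{lpp}) we obtain

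\begin{corollary}\label{limit}
For $t>0$,
\[
 \lim_{k\to\infty}\frac{\dim V_k}{k^d}=v_A,\qquad
 \lim_{k\to\infty}\frac{\Tr(Q_{t/k}|V_k)}{k^d}
 =\frac{\P[T\le t]}{\prod_{c\in A}t\gamma_c}.
\]
\end{corollary}

Our first evaluation of this limit involves the functions
\begin{equation}\label{phi}
 \varphi(Z)=\log\det(1+ZZ^*),\quad
 g_{cc'}=\frac{\partial^2\varphi}{\partial Z_c\,\partial\bar Z_{c'}},\quad
 h=\sum_{c\in A}\gamma_cZ_c\frac{\partial\varphi}{\partial Z_c}
\end{equation}
on $\M_A$. Explicitly,
\begin{align*}
 g_{(i,j),(i',j')}&=[(1+ZZ^*)^{-1}]_{i'i}\,[(1+Z^*Z)^{-1}]_{jj'},\\
 h&=\sum_ia_i[ZZ^*(1+ZZ^*)^{-1}]_{ii}+\sum_jb_j[Z^*Z(1+Z^*Z)^{-1}]_{jj}.
\end{align*}
The $d\times d$ matrix $g$ is positive definite.

\begin{theorem}\label{integral}
For all configurations $y$ and $x$ as above and all $t>0$,
\begin{equation}\label{main1}
 \P[{\sf x}_i(t)\ge x_i,\ 1\le i\le N]
 =\prod_{c\in A}\frac{t\gamma_c}{\pi}
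 \int_{\M_A}e^{-t\,h(Z)}\det g(Z)\,{\rm d}Z ,
\end{equation}
where ${\rm d}Z$ is the Lebesgue measure.
\end{theorem}

\pf
Let $m(Z)=(m_\alpha(Z))_\alpha$ be the vector of all the minors which do
not vanish identically on $\M_A$. Its coordinates include $1$ and every
$Z_c$. The Cauchy-Binet formula gives
$\langle m(Z),m(W)\rangle=\det(1+ZW^*)$, so that $\varphi=\log|m|^2$. We
have $Q_\epsilon m_\alpha=e^{-\epsilon\gamma_\alpha}m_\alpha$, where
$\gamma_\alpha\ge0$ is the sum of the rates over any monomial of
$m_\alpha$. Hence
\[
 h=\sum_\alpha\gamma_\alpha|m_\alpha|^2/|m|^2 .
\]

Put ${\rm d}\nu=\pi^{-d}\det g\,{\rm d}Z$. The map $Z\mapsto[m(Z)]$ embeds
$\M_A$ in a projective space. The closure $Y$ of the image is an
irreducible variety of dimension $d$, and $\nu$ is its Fubini-Study volume.
By Proposition~\ref{trace}, the Hilbert function of $Y$ is $\dim V_k$. For
an irreducible projective variety, both the volume in this normalization
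and the leading coefficient of the Hilbert polynomial are equal to
$\deg Y/d!$ \cite[Chapters 5 and 6]{Mum}. The complement of the image in
$Y$ has lower dimension, and so
\begin{equation}\label{vol}
 \nu(\M_A)=v_A .
\end{equation}

Let $U_k$ be the span of the unit vectors
$u_Z=(m(Z)/|m(Z)|)^{\otimes k}$. The coordinates of $m(Z)^{\otimes k}$ span
$V_k$, so $V_k$ is the dual of $U_k$. The contraction
$\hat Q={\rm diag}(e^{-t\gamma_\alpha/k})^{\otimes k}$ preserves $U_k$, and
acts there as the transpose of $Q_{t/k}|V_k$. As $k\to\infty$,
\begin{equation}\label{symbol}
 \langle\hat Qu_Z,u_Z\rangle
 =\Big(\sum_\alpha e^{-t\gamma_\alpha/k}\frac{|m_\alpha|^2}{|m|^2}\Big)^k
 \longrightarrow e^{-t\,h(Z)} .
\end{equation}

For a closed ball $\Omega\subset\M_A$, define on $U_k$ the operator
\[
 S=k^d\int_\Omega u_Wu_W^*\,{\rm d}\nu(W).
\]
Then $\Tr S=k^d\nu(\Omega)$ and
\[
 \Tr S^2=k^{2d}\int_\Omega\int_\Omega e^{-k\delta(Z,W)}\,
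 {\rm d}\nu(Z)\,{\rm d}\nu(W),
\]
where $\delta(Z,W)=\varphi(Z)+\varphi(W)-\log|\langle m(Z),m(W)\rangle|^2$.
The Cauchy-Schwarz inequality shows that $\delta>0$ for $Z\ne W$. Taylor
expansion gives, uniformly on $\Omega$,
\[
 \delta(W+\Delta,W)=\sum_{c,c'}g_{cc'}(W)\Delta_c\bar\Delta_{c'}+O(|\Delta|^3).
\]
In particular $\delta(Z,W)\ge{\rm const}\cdot|Z-W|^2$ on
$\Omega\times\Omega$. By Laplace's method, $k^d$ times the inner integral
is bounded, and tends to $1$ for $W$ in the interior of $\Omega$. It
follows that $k^{-d}\Tr S^2\to\nu(\Omega)$, and therefore
\[
 k^{-d}\Tr(S-1)^2\longrightarrow v_A-\nu(\Omega).
\]
Since $|\Tr\hat Q(S-1)|^2\le\dim U_k\cdot\Tr(S-1)^2$, we deduce from
(\ref{symbol}) that
\[
 \limsup_{k\to\infty}\Big|\frac{\Tr(Q_{t/k}|V_k)}{k^d}
 -\int_\Omega e^{-th}\,{\rm d}\nu\Big|^2
 \le v_A\big(v_A-\nu(\Omega)\big).
\]
By (\ref{vol}) the right hand side tends to zero as $\Omega$ increases to
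$\M_A$. Corollary~\ref{limit} now gives (\ref{main1}).
\qed

\medskip
For unit rates the theorem reads
\[
 \P[T\le t]=v_A\,t^d\ \E\exp\Big(-t\sum_{l=1}^N\frac{s_l}{1+s_l}\Big),
\]
where the $s_l$ are the eigenvalues of $ZZ^*$ and $Z$ has the law
$\nu/v_A$. Thus a single ensemble, which does not depend on $t$, describes
all times through a linear statistic of its eigenvalues.

If $A$ is an $N\times M$ rectangle with $M\ge N$, then
$\det g=\prod_l(1+s_l)^{-M-N}$. The substitution $t_l=ts_l/(1+s_l)$ turns
(\ref{main1}) into a constant multiple of
\[
 \int_{[0,t]^N}\prod_{l<l'}(t_l-t_{l'})^2\prod_{l}t_l^{M-N}e^{-t_l}\,{\rm d}t_l ,
\]
which is Johansson's formula. In this case $Y$ is the Grassmannian, and such
integrals were related to increasing subsequences in \cite{AM}. In general
(\ref{main1}) is an integral of Duistermaat-Heckman type \cite{DH} over a
possibly singular variety.

We turn to Gaussian matrices. Let $\F$ be the Bargmann-Fock space
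\cite{Bar} of entire functions on $\M_A$, with
\[
 \|f\|_\F^2=\pi^{-d}\int|f(Z)|^2e^{-|Z|^2}{\rm d}Z
\]
and inner product $(\cdot,\cdot)$. The functions $Z^w/\sqrt{w!}$ form an
orthonormal basis, and $\partial_c$ is adjoint to the multiplication by
$Z_c$. The coherent states $e_X(Z)=\exp(\langle Z,X\rangle-|X|^2/2)$ are
unit vectors, and
\begin{equation}\label{coh}
 (f,e_X)=f(X)e^{-|X|^2/2},\quad \partial_ce_X=\bar X_ce_X,\quad
 |(e_X,e_{X'})|^2=e^{-|X-X'|^2}.
\end{equation}
Let $P_k$ be the orthogonal projection onto $V_k$. For $X\in\M_A$ we define
an integer random variable $\kappa(X)$ and its mean by
\[
 \P[\kappa(X)\le k]=\|P_ke_X\|_\F^2,\qquad \mu(X)=\E\,\kappa(X).
\]
As $V_k$ contains the polynomials of degree at most $k$, the variable
$\kappa(X)$ is stochastically smaller than a Poisson variable of mean
$|X|^2$. We set
\begin{equation}\label{norm}
 \|X\|_A^2=\inf_{r>0}\frac{\mu(rX)}{r^2}.
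\end{equation}
This definition uses only the Hermitian space $\M_A$ and its elements of
rank one. Unlike (\ref{lpp}), it makes no reference to paths or to the
order of the rows and columns, and it is invariant under all unitary row
and column transformations preserving $\M_A$.

\begin{lemma}\label{kappa}
For $X,X'\in\M_A$ and real $\alpha,\beta$ with $\alpha^2+\beta^2=1$,
\[
 {\rm Var}\,\kappa(X)\le|X|^2,\qquad
 \mu(\alpha X+\beta X')\le\mu(X)+\mu(X').
\]
\end{lemma}

\pf
Put $\Pi_k=P_k-P_{k-1}$, with $P_{-1}=0$, and $K=\sum_kk\Pi_k$. Each $V_k$
is spanned by homogeneous polynomials, so $\Pi_k$ commutes with the degree
operator $\mathcal N=\sum_cZ_c\partial_c$. Also $0\le K\le\mathcal N$,
which ensures the convergence of the series below.

We have $\partial_cV_k\subset V_k$ and $Z_cV_{k-2}\subset V_{k-1}$. By
adjointness, $\partial_c$ maps the range of $\Pi_k$ into that of
$\Pi_k+\Pi_{k-1}$. Hence
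\[
 [\partial_c,K]=\sum_{k\ge1}\Pi_{k-1}\partial_c\Pi_k .
\]
We use the Poincar\'e inequality
\[
 \|f\|_\F^2-|(f,e_X)|^2\le\sum_c\|(\partial_c-\bar X_c)f\|_\F^2 .
\]
For $X=0$ it is evident in the monomial basis, and the general case follows
by the unitary map $f\mapsto e_X(Z)f(Z-X)$. Taking $f=Ke_X$, we find
\begin{align*}
 {\rm Var}\,\kappa(X)&\le\sum_c\|[\partial_c,K]e_X\|_\F^2
 \le\sum_{k}\sum_c\|\partial_c\Pi_ke_X\|_\F^2\\
 &=\sum_k(\mathcal N\Pi_ke_X,\Pi_ke_X)=(\mathcal Ne_X,e_X)=|X|^2 .
\end{align*}

For the second inequality, consider on $\F\otimes\F$ the unitary operator
\[
 f(Z,W)\longmapsto f(\alpha Z-\beta W,\ \beta Z+\alpha W).
\]
It sends $e_X\otimes e_{X'}$ to
$e_{\alpha X+\beta X'}\otimes e_{\alpha X'-\beta X}$. By (\ref{Vk}) it maps
$V_l\otimes V_{l'}$ into $V_{l+l'}\otimes\F$. It therefore carries the
range of $\sum_{l+l'\le k}\Pi_l\otimes\Pi_{l'}$ into that of
$P_k\otimes1$. With $\kappa(X)$ and $\kappa(X')$ independent, this gives
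\[
 \P[\kappa(X)+\kappa(X')\le k]\le\P[\kappa(\alpha X+\beta X')\le k]
\]
for every $k$, and the inequality between the means follows.
\qed

\medskip
A completion of $X\in\M_A$ is a matrix $\tilde X$ which agrees with $X$ on
$A$. We write $X_{I\times J}$ for the submatrix with rows $I$ and columns
$J$.

\begin{proposition}\label{bounds}
The function $\|\cdot\|_A$ is a norm on $\M_A$, and
\begin{equation}\label{lln}
 \kappa(rX)/r^2\longrightarrow\|X\|_A^2\quad\text{in probability as }r\to\infty .
\end{equation}
It satisfies
\begin{equation}\label{sandwich}
 \max_{I\times J\subset A}\|X_{I\times J}\|_\op\ \le\ \|X\|_A\ \le\
 \min_{\tilde X}\|\tilde X\|_\op ,
\end{equation}
where $\tilde X$ runs over the completions. In particular it is the
operator norm when $A$ is a rectangle.
\end{proposition}

\noindent
For a rectangle, (\ref{lln}) is a form of the spectrum estimation theorem
of Keyl and Werner \cite{KW}. For other spaces of polynomials, the
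convergence of Bergman densities to an indicator function was studied by
Berman \cite{Ber}.

\pf
By Lemma~\ref{kappa}, the function $n\mapsto\mu(\sqrt nX)$ is subadditive
on $(0,\infty)$. It lies between $0$ and $n|X|^2$. By Fekete's lemma the
infimum in (\ref{norm}) is the limit as $r\to\infty$. The variance of
$\kappa(rX)/r^2$ is at most $|X|^2/r^2$, and (\ref{lln}) follows.

Let $D\in\M_A$ have rank one and $|D|=1$. Choose orthonormal coordinates on
$\M_A$, the first of which is $\langle Z,D\rangle$. The elements of $V_k$
have degree at most $k$ in this coordinate. Hence $\kappa(X)$ is
stochastically larger than a Poisson variable of mean
$|\langle X,D\rangle|^2$, and
\begin{equation}\label{lower}
 \|X\|_A\ge|\langle X,D\rangle| .
\end{equation}
Maximizing over $D$ gives the first inequality in (\ref{sandwich}), and
shows that $\|X\|_A>0$ for $X\ne0$.

Since $P_k$ commutes with $\mathcal N$, we have $\mu(e^{i\theta}X)=\mu(X)$.
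Thus $\|\lambda X\|_A=|\lambda|\,\|X\|_A$ for $\lambda\in\C$.
Lemma~\ref{kappa} then gives
\[
 \|X+X'\|_A^2\le\alpha^{-2}\|X\|_A^2+\beta^{-2}\|X'\|_A^2 .
\]
The choice $\alpha^2=\|X\|_A/(\|X\|_A+\|X'\|_A)$ yields the triangle
inequality.

For the upper bound, fix a completion $\tilde X$ and
$t>\rho=\|\tilde X\|_\op^2$. Let $k=\lceil r^2t\rceil$ and
\[
 p(Z)=\det\Big(1+\frac rk\,W\tilde X^*\Big)^k,\qquad W=Z-rX\in\M_A .
\]
The determinant is affine along every direction of rank one, so $p\in V_k$.
Applying $\lambda\le e^{\lambda-1}$ to the eigenvalues of $(1+B)(1+B)^*$
gives $|\det(1+B)|^2\le\exp(2\,{\rm Re}\tr B+|B|^2)$ for any square matrix
$B$. Here $\tr W\tilde X^*=\langle W,X\rangle$ and
$|W\tilde X^*|^2\le\rho|W|^2$. Consequently
\[
 |p(Z)|^2e^{-|Z|^2}\le\exp\big(-r^2|X|^2-(1-\rho/t)|W|^2\big),
\]
and $\|p\|_\F^2\le e^{-r^2|X|^2}(1-\rho/t)^{-d}$. As $p(rX)=1$, we obtain
from (\ref{coh})
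\[
 \P[\kappa(rX)\le k]\ge\frac{|(p,e_{rX})|^2}{\|p\|_\F^2}\ge(1-\rho/t)^d .
\]
This bound does not depend on $r$, so (\ref{lln}) forces $\|X\|_A^2\le t$.
Finally let $t$ decrease to $\rho$.
\qed

\medskip
We can now identify the passage time itself.

\begin{theorem}\label{gauss}
Let $X\in\M_A$ have independent, circularly symmetric complex Gaussian
entries with $\E|X_c|^2=1/\gamma_c$. Then $T$ has the same law as
$\|X\|_A^2$. That is, for all configurations $y$ and $x$ as above,
\begin{equation}\label{main2}
 \P[{\sf x}_i(t)\ge x_i,\ 1\le i\le N]=\P\big[\,\|X\|_A^2\le t\,\big].
\end{equation}
\end{theorem}

\pf
Fix $t>0$. Put $r^2=k/t$ and $\epsilon=t/k$, and define $X^{(k)}$ by
\[
 X_c^{(k)}=\sqrt{\gamma_c\sigma_c}\,X_c,\qquad \sigma_c=\frac{q_c}{1-q_c}.
\]
The Gaussian average of the projections onto $e_{X^{(k)}}$ is a thermal
state, as in Glauber's representation \cite{Gla}:
\[
 \E\big[e_{X^{(k)}}e_{X^{(k)}}^*\big]=\prod_c(1-q_c)\ Q_\epsilon .
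\]
Indeed, the left hand side is diagonal in the monomial basis, by invariance
under phases. Its entry at $w$ is the product over $c$ of
\[
 \int_0^\infty e^{-s}\frac{s^{w_c}}{w_c!}\,
 \frac{e^{-s/\sigma_c}}{\sigma_c}\,{\rm d}s=(1-q_c)q_c^{w_c}.
\]
Multiplying by $P_k$ and taking the trace, we get
\begin{equation}\label{exact}
 \E\|P_ke_{X^{(k)}}\|_\F^2=\prod_c(1-q_c)\ \Tr(Q_{t/k}|V_k).
\end{equation}
By Corollary~\ref{limit}, the right hand side tends to $\P[T\le t]$.

On the left hand side, $\gamma_c\sigma_c=r^2+O(1)$, so that
$X^{(k)}-rX\to0$ for each $X$. By the last formula in (\ref{coh}),
\[
 \|P_ke_{X^{(k)}}\|_\F^2-\|P_ke_{rX}\|_\F^2\longrightarrow0 .
\]
By (\ref{lln}), $\|P_ke_{rX}\|_\F^2$ tends to $1$ if $\|X\|_A^2<t$ and to
$0$ if $\|X\|_A^2>t$. A sphere of a norm has Lebesgue measure zero.
Dominated convergence in (\ref{exact}) proves (\ref{main2}).
\qed

\medskip
Together with (\ref{sandwich}), this compares TASEP with ordinary matrix
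norms.

\begin{corollary}\label{explicit}
(i) With $X$ as in Theorem~\ref{gauss},
\[
 \P\big[\min_{\tilde X}\|\tilde X\|_\op^2\le t\big]\ \le\ \P[T\le t]\ \le\
 \P\big[\max_{I\times J\subset A}\|X_{I\times J}\|_\op^2\le t\big].
\]
(ii) Take unit rates and any $y$. Let $X$ be an $N\times M$ matrix of
independent standard complex Gaussian variables, with columns labelled by
$y_N+N<j\le y_N+N+M$. Let $\mathcal T_y$ be the space of matrices which
vanish at all $(i,j)$ with $j>y_i+i$. Then, with the distance taken in
operator norm,
\[
 \P[{\sf x}_N(t)\ge y_N+M]=\P\big[{\rm dist}(X,\mathcal T_y)^2\le t\big].
\]
\end{corollary}

\pf
Part (i) is immediate. In (ii) the event corresponds to
$x_i=\max(y_i,\,y_N+M+N-i)$, so that
\[
 A=\{(i,j):y_i+i<j\le y_N+N+M\}.
\]
This is a Young diagram placed in a corner of the matrix. For such a
pattern, Arveson's distance formula \cite{Arv} (see also \cite{JR}) states
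that the least norm of a completion equals the largest norm of a fully
specified block. The two bounds in (\ref{sandwich}) thus coincide, and the
upper one is ${\rm dist}(X,\mathcal T_y)$.
\qed

\medskip
Part (ii) is a Gaussian model for the probability considered in \cite{NS}.
For the step initial condition $\mathcal T_y=\{0\}$, and we recover
Johansson's theorem. This part involves only blocks with a common corner,
and is close to the known descriptions of Wishart minors \cite{DW,AMW}.

For a general final configuration neither bound in (i) is an equality, so
the norm (\ref{norm}) cannot be replaced by either of them. We give two
examples with unit rates.

First let $A=\{(1,2),(1,3),(2,1),(2,2)\}$. Every block lies in one row or
one column, so the upper bound in (i) is exact by (\ref{lpp}). If all four
entries equal $1/\sqrt2$, the largest block has norm $1$. A completion of
norm $1$ would have two unit rows with inner product $1/2$, which is
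impossible. The two norms thus differ on an open set, and the lower bound
is not exact.

Next let $A$ be the $3\times3$ square without $(1,1)$ and $(3,3)$, a shape
which also occurs as an obstruction in \cite{JK}. It has $42$ linear
extensions, so $v_A=42/7!$ by \cite{Sta}, and $\P[T\le t]\sim t^7/120$ as
$t\to0$. We compare this with the volume of the set where all blocks are
contractions. Put $s=|X_{22}|^2$. Write the squared moduli of the other
entries of the middle row as $(1-s)\alpha$ and $(1-s)\alpha'$, and those of
the middle column as $(1-s)\beta$ and $(1-s)\beta'$. We need
$\alpha+\alpha'\le1$ and $\beta+\beta'\le1$. Completing the square in
$\det(1-BB^*)\ge0$ for the two $2\times2$ blocks $B$, we see that the two
remaining entries range over discs of areas $\pi(1-\alpha)(1-\beta)$ and
$\pi(1-\alpha')(1-\beta')$. The volume divided by $\pi^7$ is therefore
\[
 \int_0^1(1-s)^4{\rm d}s\,
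 \Big(\iint_{\alpha,\alpha'\ge0,\ \alpha+\alpha'\le1}
 (1-\alpha)(1-\alpha')\,{\rm d}\alpha\,{\rm d}\alpha'\Big)^2
 =\frac5{576}>\frac1{120},
\]
and the upper bound is not exact.

The same method applies to a ring with $N\ge1$ particles and $H\ge1$ holes.
We lift the configurations to $\Z$ by $y_{i+N}=y_i-N-H$, and likewise for
$x$. We assume $a_{i+N}=a_i$ and $b_{j+H}=b_j$. Formula (\ref{A}) with
$i\in\Z$ defines a set $\tilde A$ which is invariant under
$(i,j)\mapsto(i+N,j-H)$, and $A$ now denotes the finite quotient. Then
(\ref{lpp}) holds with periodic weights and with chains of $\tilde A$. A
chain never contains two equivalent cells.

Let $E_{ij}$ be the $N\times H$ matrix units. We attach to the cell
$(i+lN,\,j+l'H)$ the matrix $E_{ij}\zeta^{l+l'}$. Two cells receive the
same matrix exactly when they are equivalent. In this way $\M_A=\C^A$
becomes a space of matrices $Z(\zeta)$ of Laurent polynomials. We define
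$V_k$ by (\ref{Vk}), the rank being taken over the field $\C(\zeta)$, and
we define $\|\cdot\|_A$ by (\ref{norm}).

\begin{theorem}\label{ring}
On a ring, $\|\cdot\|_A$ is a norm and (\ref{main2}) holds. Formula
(\ref{main1}) also holds, with $g$ and $h$ defined as in (\ref{phi}) from
\[
 \varphi(Z)=\log\int_0^{2\pi}
 \det\big(1+Z(e^{i\theta})Z(e^{i\theta})^*\big)\frac{{\rm d}\theta}{2\pi}.
\]
\end{theorem}

\pf
Let the $m_\alpha$ now be the nonzero coefficients of the powers of $\zeta$
in the minors of $Z(\zeta)$. They belong to $V_1$, they include $1$ and
every $Z_c$, and they are eigenvectors of $Q_\epsilon$. Parseval's identity
gives $\varphi=\log|m|^2$. The properties listed after (\ref{Vk}) remain
true. The proofs of Theorem~\ref{integral}, Lemma~\ref{kappa}, (\ref{lln}),
(\ref{lower}), the norm property and Theorem~\ref{gauss} use only these
facts and Proposition~\ref{trace}. It thus suffices to prove that
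proposition with the new $m_\alpha$ in place of the minors.

We replace the weight $ij$ of a cell by $(Hi+Nj)^2$, which is well defined
on the quotient. It differs from $2HN\,ij$ by a function of $i$ plus a
function of $j$.

In step (a), take the chain and the rectangle $R$ in $\tilde A$. The image
in $\M_A$ of $(\xi_i\eta_j)_{(i,j)\in R}$ is the product of a column and a
row of Laurent polynomials, so its rank is at most one. Hence (\ref{perm})
holds, with $u$ an array on $R$ and with $\partial^u$ the derivative given
by its image in $A$. Every $u\ne v$ again has smaller weight than $v$, and
the contradiction follows as before.

In step (b), each nonempty $S_s$ lifts to a periodic antichain
$(i_n,j_n)_{n\in\Z}$. Here $i_n$ is strictly increasing, $j_n$ is strictly
decreasing, and
\[
 (i_{n+r},j_{n+r})=(i_n+N,\,j_n-H),\qquad r=|S_s| .
\]
The rows $i_1,\dots,i_r$ are distinct modulo $N$, and the columns
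$j_1,\dots,j_r$ are distinct modulo $H$. In the minor with these rows and
columns, take the coefficient containing $\prod_{c\in S_s}Z_c$. It is
\[
 \sum_\tau\pm\prod_{n=1}^rZ_{(i_n,\,j_{\tau(n)})},
\]
where $Z_c=0$ outside $A$. The sum is over the bijections $\tau$ of $\Z$
such that $\tau(n+r)=\tau(n)+r$ and $\sum_{n=1}^r(\tau(n)-n)=0$.

If $\tau(n)>\tau(n+1)$, exchange these two values in every period. The
weight changes by
\[
 2HN(i_{n+1}-i_n)(j_{\tau(n)}-j_{\tau(n+1)})<0 .
\]
Weights are nonnegative integers, so repeated exchanges end at an
increasing $\tau$, which must be the identity. Thus $\prod_{c\in S_s}Z_c$
is the leading monomial of this coefficient. The rest of the proof is
unchanged.
\qed

\medskip
These identities transfer the known scaling limits of TASEP, such as those
of \cite{MQR,BLL}, to Gaussian matrices. We record the simplest case, in
which the Tracy-Widom law ${\cal F}_1$ of the orthogonal ensemble \cite{TW}
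arises from a complex matrix with independent entries.

\begin{corollary}
Let $\Delta_N$ be the distance, in operator norm, from an $N\times N$
matrix of independent standard complex Gaussian variables to the strictly
upper triangular matrices. Then
\[
 \lim_{N\to\infty}\P\big[\Delta_N^2\le2N+(2N)^{1/3}s\big]={\cal F}_1(s).
\]
\end{corollary}

\pf
Apply Corollary~\ref{explicit}(ii) with $y_i=-2i$ and $M=N$, and reverse
the order of the columns. It shows that $\Delta_N^2$ has the law of the
point-to-line last passage time $T$ in a triangle of side $N$. By \cite{BR}
(see \cite[Section 2]{FW}), $2T$ has the law of the largest eigenvalue
$\lambda$ of $B^{\sf T}B$, where $B$ is a real standard Gaussian
$(N+1)\times N$ matrix. By \cite{Jst}, the law of
$(\lambda-4N)/(2^{4/3}N^{1/3})$ tends to ${\cal F}_1$.
\qed

\medskip
In conclusion, the transition law of TASEP between any two configurations,
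on the line or on a ring, is given both by a positive matrix integral and
by the norm of a Gaussian matrix. On the line, both representations reduce
to Johansson's when the diagram of jumps is a rectangle. The integral is
explicit for every diagram. The norm is explicit for the position of one
particle on the line, and lies between two explicit norms for every skew
diagram. We have not found a closed expression for it in general, and our
identities do not address joint distributions at several times.

\end{document}
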